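# Marginal Reputation, One Type at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the commitment payoff theorem of Luo and Wolitzky (2025): a patient player with private signals secures her commitment payoff from any confound-defeating strategy that is not behaviorally confounded. The proof compares each type, rational or committed, directly with the type that plays this strategy. One telescoping sum over finite histories replaces both the entropy bound and the uniform learning argument of the original proof. The same estimate weakens the condition on commitment types and yields the extension to salient types.

**Keywords.** Reputation, repeated games, confound-defeating, Hellinger affinity.

**JEL Codes.** C73, D83

## 1 Introduction

This paper gives a short proof of the main theorem of Luo and Wolitzky (2025, henceforth LW). In their model, a patient player acts on private signals, and her opponents see evidence of what she did but not of what she knew. A defender, for instance, would like to be known for fighting exactly when attacked, but her record shows only how often she fights. LW show that she nonetheless obtains the payoff from committing to a strategy $s^*$, under two conditions. First, $s^*$ is *confound-defeating*: roughly, any other strategy that leaves the same record can be improved without changing that record. Second, no other commitment type leaves the same record as $s^*$.

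The difficulty is that classical reputation arguments control only the opponents' average forecast. Suppose that $s^*$ fights half the time. An opponent whose belief is evenly split between a type that always fights and a type that never does forecasts the next action correctly, though he gives $s^*$ no weight. LW therefore supplement an entropy bound on the forecast with a proof that beliefs abandon such types uniformly over equilibria. That proof uses martingale convergence, Egorov's theorem, the Arzelà–Ascoli theorem for repeated game strategies, and the Kochen–Stone theorem. A further lemma recovers the rational type's behavior from the average forecast.

We instead measure each type's error *before* averaging, so that errors cannot cancel. A telescoping sum shows that a type rarely has substantial posterior weight while generating signals unlike those of $s^*$. LW's two conditions say that a type whose signals resemble those of $s^*$ plays nearly $s^*$. Summing over types gives the theorem. The argument involves only finite histories, and its constants are independent of the equilibrium from the outset.

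We allow mixed strategies, countably many types, and any full-support prior, and we cover both of LW's definitions of the confound-defeating property. For the definition in terms of optimal transport, we read their identification assumption as applying to mixed actions of the opponent. Section 5 shows that this reading is needed for the theorem to be true.

**Related Literature.** The model and the payoff bounds are due to LW, whose results we cite by their numbers in the arXiv version. We know of no proof of their theorem other than their own. We reuse their observation that the rational type never forgoes an undetectable improvement, their compactness approach to relating the two definitions, and their averaging argument for salience. All of these are proved below. Bounding payoffs by imitating a commitment type goes back to Fudenberg and Levine (1989, 1992), and the entropy method to Gossner (2011).

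Our telescoping quantity is the Hellinger affinity, as in Kakutani (1948). Walker (2004) uses square roots of likelihood ratios in the same way to prove Bayesian consistency. In the reputation literature, Deb and Ishii (2025) use Hellinger transforms to obtain learning that is uniform over equilibria. Leike, Lattimore, Orseau, and Hutter (2016) show that a posterior-averaged prediction error much like ours vanishes for a countable class of models and a fixed policy. Our contribution is to observe that one such estimate, applied to rational and committed types alike, does all the dynamic work in LW's theorem.

**Organization.** Section 2 recalls the model. Section 3 proves the theorem. Section 4 treats salience, and Section 5 discusses identification. The Appendix contains two short proofs, neither of which is used in Section 3.3.

## 2 Model

### 2.1 The Stage Game

Player 1 is long-lived, and players 0 and 2 are short-lived. The action sets $A_0,A_1,A_2$ and signal sets $Y_0,Y_1$ are finite. Player 0 chooses $a_0$, and player 1 alone sees a signal $y_0\sim\rho_0(\cdot|a_0)$. Players 1 and 2 then choose $a_1$ and $a_2$ simultaneously, and everyone sees $y_1\sim\rho_1(\cdot|a_1,a_2)$. Payoffs are $u_0(a_0,a_1)$, $u_1(y_0,a_1,a_2)$, and $u_2(y_0,a_1,a_2)$.

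Write $s:Y_0\to\Delta(A_1)$ for a strategy of player 1 and $\alpha=(\alpha_0,\alpha_2)$ for a pair of short-run mixed actions. These determine the law $\gamma(\alpha_0,s)$ of $(y_0,a_1)$, the law $p(\alpha,s)$ of $y_1$, and expected payoffs $u_i(\alpha,s)$. Each is continuous, and affine in $s$. We use the sup norm, so any two strategies or distributions are within distance 1.

Let $B(s)$ be the set of $\alpha$ at which both short-run players best respond when player 1 plays $s$. It is defined by weak inequalities, so $B$ has a closed graph. The *$\eta$-confirmed best responses* to $s$ form the set

$$B_\eta(s)=\{\alpha:\ \alpha\in B(s')\text{ for some }s'\text{ with }\|p(\alpha,s')-p(\alpha,s)\|\le\eta\}.$$

Taking a limit point of the strategies $s'$ shows that

$$\alpha^n\in B_{\eta_n}(s),\quad \eta_n\to0,\quad \alpha^n\to\alpha\qquad\Longrightarrow\qquad\alpha\in B_0(s).\tag{1}$$

The commitment payoff from $s$ is $V(s)=\inf_{\alpha\in B(s)}u_1(\alpha,s)$. Replacing $B(s)$ with $B_0(s)$ defines $V_0(s)\le V(s)$.

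### 2.2 The Repeated Game

Player 1's type is drawn once from a full-support prior $\mu_0$ on a countable set $\Omega$. The *rational type* $\omega_R$ maximizes the expectation of $(1-\delta)\sum_{t\ge0}\delta^tu_1$. Every other type is a *commitment type* $\omega_s$, who always plays $s$.

As in LW, strategies depend on the public history $h\in\bigcup_{t\ge0}Y_1^t$. At $h$, the short-run players play $\alpha_h$ and type $\omega$ plays $s_h^\omega$. The probability $P^\omega(h)$ that type $\omega$ reaches $h$ equals 1 at the empty history and satisfies

$$P^\omega(h,y)=P^\omega(h)\,p(\alpha_h,s_h^\omega)[y].\tag{2}$$

A history is *on path* if some type reaches it with positive probability. At such a history, the posterior and the expected strategy of player 1 are

$$\mu_h(\omega)=\frac{\mu_0(\omega)P^\omega(h)}{\sum_{\omega'}\mu_0(\omega')P^{\omega'}(h)},\qquad \bar s_h=\sum_\omega\mu_h(\omega)s_h^\omega .$$

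In a Nash equilibrium, the rational type's strategy is optimal and $\alpha_h\in B(\bar s_h)$ at every on-path history. Let $\underline U_1(\delta)$ be the infimum of the rational type's Nash equilibrium payoffs.

## 3 The Commitment Payoff Theorem

### 3.1 The Confound-Defeating Property

Say that $s$ is *undetectably dominated* against $\alpha$ if some $\tilde s$ satisfies $p(\alpha,\tilde s)=p(\alpha,s)$ and $u_1(\alpha,\tilde s)>u_1(\alpha,s)$. The following is LW's first definition.

**Definition 1.** A strategy $s^*$ is *confound-defeating* if, for every $\varepsilon>0$, there is $\eta>0$ such that $s$ is undetectably dominated against $\alpha$ whenever

$$\alpha\in B_\eta(s^*),\qquad \|p(\alpha,s)-p(\alpha,s^*)\|<\eta,\qquad \|s-s^*\|>\varepsilon .$$

Their second definition is an optimal transport condition:

> **(OT)** For every $\alpha\in B_0(s^*)$, the distribution $\gamma(\alpha_0,s^*)$ uniquely maximizes the expectation of $u_1(y_0,a_1,\alpha_2)$ among distributions on $Y_0\times A_1$ with the same two marginals.

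The next proposition reduces the second definition to the first. It is the only place where we assume anything about the signals.

**Proposition 1.** *Suppose that (i) $\rho_0(y_0|a_0)>0$ for all $y_0$ and $a_0$, and (ii) for every $\alpha_2\in\Delta(A_2)$, the vectors $\rho_1(\cdot|a_1,\alpha_2)$, $a_1\in A_1$, are linearly independent. Then (OT) implies that $s^*$ is confound-defeating.*

The proof is in Appendix A.1.

### 3.2 Behavioral Confounding

**Definition 2.** A commitment type $\omega_s$ with $s\ne s^*$ *confounds* $s^*$ if $p(\alpha,s)=p(\alpha,s^*)$ for some $\alpha\in B_0(s^*)$.

LW call $s^*$ *not behaviorally confounded* if this equality fails for all such types and all $\alpha$ in the larger set $B_1(s^*)$. Their condition therefore implies that no type confounds $s^*$. So does the alternative they give in a footnote, which uses $B_0(s^*)$ but also excludes mixtures of types.

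### 3.3 Payoff Lower Bound

The following result contains LW's Theorem 1.

**Theorem 1.** *If $\omega_{s^*}\in\Omega$, $s^*$ is confound-defeating, and no type confounds $s^*$, then*

$$\liminf_{\delta\to1}\underline U_1(\delta)\ge V(s^*).$$

The idea is to let player 1 deviate to $s^*$ forever and look at the opponents' belief on a typical date. Step 1 shows that the types they consider likely generate nearly the same signals as $s^*$. Step 2 shows that each such type plays nearly $s^*$. Step 3 sums over types.

*Proof.* Fix any sequence of Nash equilibria with discount factors tending to 1. We suppress the index and take limits along this sequence.

Write $\omega^*=\omega_{s^*}$ and $Q=P^{\omega^*}$. Let $\mathbb E$ and $\Pr$ refer to a random finite history, drawn so that each $h\in Y_1^t$ has probability $(1-\delta)\delta^tQ(h)$. This history is on path with probability 1. The rational type can earn $\mathbb E[u_1(\alpha_h,s^*)]$ by always playing $s^*$, so it suffices to show that the limit inferior of this quantity is at least $V(s^*)$. Define

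$$r_\omega=\frac{\mu_0(\omega)}{\mu_0(\omega^*)},\qquad d_h(\omega)=\|p(\alpha_h,s_h^\omega)-p(\alpha_h,s^*)\|,\qquad D_h=\sum_\omega\mu_h(\omega)\,d_h(\omega)^2 ,$$

and note that $\sum_\omega r_\omega<\infty$.

*Step 1: Comparing Each Type with $\omega^*$.*

**Lemma 1.** *For every type $\omega$,*

$$\mathbb E[\mu_h(\omega)]\le r_\omega\qquad\text{and}\qquad \mathbb E\big[\mu_h(\omega)\,d_h(\omega)^2\big]\le 8(1-\delta)\sqrt{r_\omega}.$$

*Proof.* The denominator in Bayes' rule is at least $\mu_0(\omega^*)Q(h)$, so

$$Q(h)\mu_h(\omega)\le r_\omega P^\omega(h).\tag{3}$$

For each $t$, the right side sums to $r_\omega$ over $Y_1^t$. This gives the first bound.

The left side of (3) is also at most $Q(h)$. It is therefore at most the geometric mean $\sqrt{r_\omega}\,w(h)$ of these two bounds, where $w(h)=\sqrt{Q(h)P^\omega(h)}$. Any two distributions $q,q'$ on $Y_1$ satisfy

$$1-\sum_y\sqrt{q[y]\,q'[y]}=\frac12\sum_y\Big(\sqrt{q[y]}-\sqrt{q'[y]}\Big)^2\ge\frac18\|q-q'\|^2,$$

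because $|a-b|\le2|\sqrt a-\sqrt b|$ for $a,b\in[0,1]$. Hence, by (2),

$$w(h)-\sum_yw(h,y)\ge\frac18\,w(h)\,d_h(\omega)^2 .$$

Summed over all histories of length less than $T$, the left side telescopes to $1-\sum_{h\in Y_1^T}w(h)\le1$. Thus $\sum_hw(h)d_h(\omega)^2\le8$. Since $\delta^t\le1$,

$$\mathbb E\big[\mu_h(\omega)d_h(\omega)^2\big]\le(1-\delta)\sqrt{r_\omega}\sum_hw(h)d_h(\omega)^2\le8(1-\delta)\sqrt{r_\omega}.\qquad\square$$

As $d_h(\omega)\le1$, Lemma 1 and dominated convergence for series give

$$\mathbb E[D_h]\le\sum_\omega\min\big\{r_\omega,\ 8(1-\delta)\sqrt{r_\omega}\big\}\to0.\tag{4}$$

*Step 2: Passing from Signals to Strategies.* At any on-path history,

$$\|p(\alpha_h,\bar s_h)-p(\alpha_h,s^*)\|\le\sum_\omega\mu_h(\omega)d_h(\omega)\le\sqrt{D_h}.$$

Since $\alpha_h\in B(\bar s_h)$, it follows that

$$\alpha_h\in B_{\sqrt{D_h}}(s^*).\tag{5}$$

Let $N$ consist of the rational type and all commitment types that do not confound $s^*$.

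**Lemma 2.** *For every $\omega\in N$ and $\varepsilon>0$, there is $\kappa>0$ such that, at any on-path history of any Nash equilibrium for any $\delta$,*

$$D_h<\kappa\quad\Longrightarrow\quad\mu_h(\omega)\,\|s_h^\omega-s^*\|\le\varepsilon .$$

*Proof.* Otherwise there is a sequence of equilibria and on-path histories along which $D_h\to0$, while $\mu_h(\omega)>\varepsilon$ and $\|s_h^\omega-s^*\|>\varepsilon$. Along it, $d_h(\omega)^2\le D_h/\varepsilon\to0$.

Suppose $\omega$ is a commitment type $\omega_s$. Then $s\neq s^*$. Any limit point $\alpha$ of the $\alpha_h$ satisfies $p(\alpha,s)=p(\alpha,s^*)$, and it lies in $B_0(s^*)$ by (1) and (5). So $\omega$ confounds $s^*$, a contradiction.

Suppose $\omega$ is the rational type. By (5) and Definition 1, $s_h^\omega$ is eventually undetectably dominated against $\alpha_h$. Switching to the dominating strategy at $h$ alone raises her stage payoff there and leaves the distribution of public histories unchanged. She reaches $h$ with positive probability because $\mu_h(\omega)>0$, so this deviation is profitable, a contradiction. $\square$

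*Step 3: Summing over Types.* Fix $\omega\in N$. By Lemma 2 and Markov's inequality,

$$\mathbb E\big[\mu_h(\omega)\|s_h^\omega-s^*\|\big]\le\varepsilon+\mathbb E[D_h]/\kappa .$$

By (4), and since $\varepsilon$ is arbitrary, the left side tends to 0. It is also at most $r_\omega$ by Lemma 1, so dominated convergence gives

$$\mathbb E\Big[\sum_{\omega\in N}\mu_h(\omega)\,\|s_h^\omega-s^*\|\Big]\to0.\tag{6}$$

We now use the hypothesis that no type confounds $s^*$. It says that $N=\Omega$, so (6) implies $\mathbb E\|\bar s_h-s^*\|\to0$.

Fix $\varepsilon>0$. By compactness and the closed graph of $B$, we have $u_1(\alpha,s^*)\ge V(s^*)-\varepsilon$ whenever $\alpha\in B(s)$ and $s$ is close enough to $s^*$. Since $\alpha_h\in B(\bar s_h)$, the probability that $u_1(\alpha_h,s^*)\ge V(s^*)-\varepsilon$ tends to 1. As payoffs are bounded and $\varepsilon$ is arbitrary, $\liminf\mathbb E[u_1(\alpha_h,s^*)]\ge V(s^*)$. $\blacksquare$

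## 4 A Payoff Bound with Behavioral Confounding

The limit (6) holds even when some types confound $s^*$. It says that the opponents come to treat every type in $N$ as if it were $\omega^*$. What remains is the weight on the confounding types, which the prior bounds.

Let $S$ be a set of commitment types that contains $\omega^*$ and every type that confounds $s^*$. For $\nu\in\Delta(S)$, let $s_\nu$ be the $\nu$-average of their strategies. Call a number $c<1$ *safe* if there is $\varsigma>0$ such that $B(s)\subset B(s^*)$ whenever $\|s-s_\nu\|<\varsigma$ for some $\nu\in\Delta(S)$ with $\nu(\omega^*)>c$.

**Theorem 2.** *If $\omega^*\in\Omega$, $s^*$ is confound-defeating, and $c$ is safe, then*

$$\liminf_{\delta\to1}\underline U_1(\delta)\ge\beta V(s^*)+(1-\beta)V_0(s^*),\qquad\text{where}\quad\beta=\max\Big\{\frac{\mu_0(\omega^*|S)-c}{1-c},\,0\Big\}.$$

The proof is in Appendix A.2.

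To recover LW's Theorem 2, take $S$ to be their set $\Omega_0(s^*)\setminus\{\omega_R\}$. Their salience is the above formula evaluated at a threshold $c_0<1$, defined as an iterated limit of numbers $c_{\eta,\varsigma}$. By its definition, $c_{\eta,\varsigma}\ge\nu(\omega^*)$ for every $\nu\in\Delta(S)$ such that $s_\nu$ is at distance less than $\varsigma$ from some $s$ with $B(s)\not\subset B(s^*)$. For any $c\in(c_0,1)$, some $c_{\eta,\varsigma}$ is below $c$, so $c$ is safe. Letting $c\downarrow c_0$ gives their bound, including the value $\beta=1$ when $c_0=-\infty$.

## 5 Discussion

The proof of Theorem 1 places no restriction on signals. In particular, it does not use LW's assumption that the support of $y_1$ is independent of $a_2$. Identification matters only for passing from (OT) to Definition 1.

LW's Assumption 1(3) states linear independence for each pure $a_2$, whereas Proposition 1 requires it for mixed $\alpha_2$. The two agree when $\rho_1$ does not depend on $a_2$. In general, the following example shows that the pure version is too weak for (OT) to secure the commitment payoff.

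Let $A_0$ and $Y_0$ be singletons, and let $A_1=A_2=Y_1=\{0,1\}$. Payoffs are $u_1=a_2$ and $u_2=\mathbf 1\{a_1=a_2\}$. The signal equals 1 with probability $2/3$ if $a_1=a_2$, and with probability $1/3$ otherwise. The only commitment type plays $s^*=1$ and has prior probability $1/2$. Signals have full support and identify $a_1$ given either pure $a_2$. Condition (OT) holds trivially, and $V(s^*)=1$.

Now let the rational type always play 0, and let player 2 always mix evenly. Signals are then uninformative, so beliefs never move and player 2 is indifferent. Player 1 earns $1/2$ whatever she does. For every $\delta$, this is an equilibrium with a payoff below $V(s^*)$. Definition 1 fails in this example, consistent with Theorem 1.

## A Appendix: Omitted Proofs

### A.1 Proof of Proposition 1

Suppose Definition 1 fails for some $\varepsilon$. Then there are $\alpha^n\in B_{1/n}(s^*)$ and $s^n$ such that $\|s^n-s^*\|>\varepsilon$ and $\|p(\alpha^n,s^n)-p(\alpha^n,s^*)\|<1/n$, yet $s^n$ is not undetectably dominated against $\alpha^n$. Pass to a subsequence with limit $(\alpha,s)$. Then $s\ne s^*$ and $p(\alpha,s)=p(\alpha,s^*)$, and $\alpha\in B_0(s^*)$ by (1).

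Put $\gamma=\gamma(\alpha_0,s)$, $\gamma^*=\gamma(\alpha_0,s^*)$, and $\gamma^n=\gamma(\alpha_0^n,s^n)$. The distributions $\gamma$ and $\gamma^*$ differ by (i). They have the same marginal on $Y_0$ by construction and the same marginal on $A_1$ by (ii). So (OT) gives $u_1(\alpha,s^*)>u_1(\alpha,s)$.

For large $n$ we have $\gamma^n\ge\gamma/2$ in every coordinate, so $\gamma^n+(\gamma^*-\gamma)/2$ is a distribution with the same marginals as $\gamma^n$. Conditioning it on $y_0$ gives a strategy $\tilde s^n$. This strategy induces the same distribution of $a_1$ as $s^n$, so $p(\alpha^n,\tilde s^n)=p(\alpha^n,s^n)$. Moreover,

$$u_1(\alpha^n,\tilde s^n)-u_1(\alpha^n,s^n)\to\tfrac12\big(u_1(\alpha,s^*)-u_1(\alpha,s)\big)>0 .$$

Thus $s^n$ is undetectably dominated for large $n$, a contradiction. $\blacksquare$

### A.2 Proof of Theorem 2

Keep the notation of Section 3.3. Let $C=S\setminus\{\omega^*\}$ and $\lambda=\mu_0(C|S)$. For a history with $Q(h)>0$, put $x=\mu_0(\omega^*)Q(h)$ and $z=\sum_{\omega\in C}\mu_0(\omega)P^\omega(h)$. Then

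$$x\,\mu_h(C)\le\frac{xz}{x+z}\le\lambda^2x+(1-\lambda)^2z .$$

The first inequality follows from Bayes' rule, and the gap in the second is $(\lambda x-(1-\lambda)z)^2/(x+z)$. Over $Y_1^t$, the right side sums to at most $\lambda^2\mu_0(\omega^*)+(1-\lambda)^2\mu_0(C)=\lambda\mu_0(\omega^*)$. Hence $\mathbb E[\mu_h(C)]\le\lambda$.

Define $\nu_h\in\Delta(S)$ by moving all the mass that $\mu_h$ places outside $S$ to $\omega^*$. Then $\nu_h(\omega^*)=1-\mu_h(C)$, so Markov's inequality gives $\Pr(\nu_h(\omega^*)>c)\ge\beta$. Since $\Omega\setminus S\subset N$, (6) gives $\mathbb E\|\bar s_h-s_{\nu_h}\|\to0$. As $c$ is safe and $\alpha_h\in B(\bar s_h)$,

$$\liminf\Pr\big(\alpha_h\in B(s^*)\big)\ge\beta .$$

On the event $\alpha_h\in B(s^*)$, we have $u_1(\alpha_h,s^*)\ge V(s^*)$. In addition, for every $\varepsilon>0$, (1), (4), and (5) imply that $u_1(\alpha_h,s^*)\ge V_0(s^*)-\varepsilon$ with probability tending to 1. Since $V(s^*)\ge V_0(s^*)$ and payoffs are bounded, taking expectations gives the result. $\blacksquare$
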